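# Exact Minimax Rates of Distribution Estimation under Adversarial Losses: Submanifolds and Arbitrary Smooth Generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generative models describe high-dimensional data through a few latent variables. Their statistical analysis usually assumes that they parametrize a regular submanifold. In that setting, Tang and Yang found the minimax rate under adversarial losses with $\gamma$-Hölder discriminators, up to logarithmic factors. We determine the rate up to constants for every $\gamma>0$, and attain it with one estimator that does not depend on $\gamma$. A logarithm survives only when $\gamma$ is half the intrinsic dimension, and its power depends on the parity of that dimension. We then remove the geometric assumptions. The same exact rate holds for arbitrary smooth generators, which may lose rank or self-intersect, and for latent densities that may vanish. There is at most one exceptional value of $\gamma$, at which the loss is at most a factor $\log n$. In dimension two or more, a logarithmic loss there is unavoidable. We also give an estimator that adapts to the dimension and the smoothness levels at no cost in the bound for general generators.

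**Keywords:** adversarial loss, generative model, distribution estimation, manifold, minimax rate, metric entropy.

## 1 Introduction

Estimating a distribution on $\mathbb R^D$ from $n$ observations is infeasible for large $D$ unless the distribution has some structure. A common assumption is that the data have intrinsic dimension $d<D$. It can be expressed in two ways. One may require the distribution to have a smooth density on a regular $d$-dimensional submanifold. One may also require it to be the law of $G(Z)$, for a smooth map $G$ and a $d$-dimensional latent variable $Z$. The second description is the one used in generative modeling, and it is much broader, since nothing forces a generator to be injective or to have full rank.

Under either description the target is singular, so errors are measured through test functions. Let $d_\gamma$ be the adversarial loss whose discriminators form the unit ball of the Hölder space $C^\gamma(\mathbb R^D)$. Tang and Yang (2023) considered $\alpha$-smooth densities, bounded below, on unknown closed $\beta$-smooth submanifolds, with $\alpha\le\beta-1$. Their main theorem bounds the minimax risk from below by
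$$
n^{-\frac12}\vee n^{-\frac{\alpha+\gamma}{2\alpha+d}}\vee n^{-\frac{\gamma\beta}{d}},
$$
and from above by the same expression with $n/\log n$ in place of $n$. Their estimator depends on $\gamma$, and its analysis needs invertible local charts.

In this paper we find the exact order of the risk and show how little it depends on geometry. Put $s=\alpha\wedge(\beta-1)$ and
$$
r_n(\gamma)=\begin{cases}
n^{-\frac{s+\gamma}{2s+d}}\vee n^{-\frac{\gamma\beta}{d}}, & 0<\gamma<d/2,\\[1mm]
n^{-1/2}\log n, & \gamma=d/2,\ d\text{ odd},\\[1mm]
n^{-1/2}\sqrt{\log n}, & \gamma=d/2,\ d\text{ even},\\[1mm]
n^{-1/2}, & \gamma>d/2.
\end{cases}\tag{1}
$$
Theorem 1 shows that $r_n(\gamma)$ is the minimax rate on submanifolds for every $\gamma>0$. Theorem 2 shows that it remains the rate for all $\beta$-smooth generators and $\alpha$-smooth latent densities, except when $\alpha\ge\beta-1$ and $\gamma=d/(2\beta+d)$. In that case, for $d\ge2$, general generators are harder than submanifolds by a power of $\log n$.

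The estimator does not reconstruct charts. We split the loss into dyadic scales and treat each scale as a separate estimation problem. At coarse scales the empirical measure is accurate enough. At fine scales we compare candidate models through a finite family of discriminators, whose size is governed by the metric entropy of the model at that scale. This entropy depends only on smoothness.

### 1.1 Related work

**Generative model learning.** Rates for smooth densities on a cube under adversarial losses are due to Singh et al. (2018) and Liang (2021). For arbitrary smooth generators under the Wasserstein loss $W_1$, Lee, Kwon and Chae (2022) proved the lower bound $n^{-\beta/(2\beta+d-2)}$ and, up to logarithms, the upper bound $n^{-\beta/(2\beta+d)}$. They conjectured that the lower bound is sharp.

The closest result to Theorem 2 is the one for Model 1 in Stéphanovitch, Aamari and Levrard (2024). It treats arbitrary smooth generators with a uniform latent variable on the torus. In our notation, it gives the optimal exponent for $1\le\gamma\le\beta$, up to a power of $\log n$, with a different estimator for each $\gamma$. We remove these logarithms, allow unknown latent densities, and use one estimator for all $\gamma$. We also cover $\gamma<1$, the only range in which support estimation can determine the rate. Both papers use discriminators that separate pairs of candidate models, an idea going back to Yatracos (1985). We apply this idea at each scale of a dyadic decomposition, of the kind used for empirical measures by Weed and Bach (2019).

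**Distribution estimation on manifolds.** Aamari and Levrard (2019) studied estimation of the support. Divol (2022) obtained Wasserstein upper bounds with no superfluous logarithm on manifolds that are at least twice differentiable. These correspond to $\gamma=1$ in (1). Stéphanovitch (2024, 2025) constructed estimators that are optimal for all $\gamma\ge1$ at once when $\beta=\alpha+1$, up to powers of $\log n$.

**Critical smoothness.** The rate $\sqrt{\log n/n}$ for the empirical measure at $d=2$, $\gamma=1$ is the theorem of Ajtai, Komlós and Tusnády (1984). Niles-Weed and Berthet (2022) left a logarithmic gap in the corresponding minimax problem. Park, Moon and Kim (2026) closed it by perturbing many resolutions at once. We extend that lower bound to all even $d$, using a truncation argument modeled on Ambrosio, Stra and Trevisan (2019). For upper bounds on the empirical measure at $\gamma=d/2$, see Schreuder (2020). For critical rates under local privacy, see Liu, Chang and Hu (2026).

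### 1.2 Organization

Section 2 defines the losses and distribution classes. Section 3 states the results and constructs the estimator. Section 4 proves the lower and upper bounds, and Section 5 discusses what remains open. Appendix A proves the supporting lemmas, and Appendix B proves the adaptive result.

## 2 Background and Problem Formulation

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $B(x,r)$ for an open ball, and $\xi f=\int f\,d\xi$. For $t>0$, let $\ell$ be the largest integer strictly below $t$, and set
$$
\|f\|_{C^t}=\max_{i\le\ell}\sup_x|\nabla^if(x)|+\sup_{x\ne y}\frac{|\nabla^\ell f(x)-\nabla^\ell f(y)|}{|x-y|^{t-\ell}}.
$$
At integer $t$ one could instead require $t$ bounded continuous derivatives. By mollification this gives an equivalent loss, and our lower-bound constructions are valid under both conventions.

The observations $X_1,\dots,X_n$ are i.i.d. from $\mu^*$, and $\mu_n$ is their empirical measure. Throughout, $1\le d<D$, $\alpha>0$, $\beta>1$, and $n$ is sufficiently large. Constants, including those in $\lesssim$ and $\asymp$, may depend on $\gamma$ and the class parameters, but not on $n$ or $\mu^*$. We put
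$$
s=\alpha\wedge(\beta-1),\qquad \kappa=\frac d{2\beta+d}.
$$
Note that $\kappa<1\wedge\frac d2\wedge\frac d\beta$. We call $\{\alpha\ge\beta-1,\ \gamma=\kappa\}$ the *transition case*. There the two terms in the first line of (1) both equal $n^{-\beta/(2\beta+d)}$.

### 2.2 Generative models

Let $\mathcal Z$ be the disjoint union of $M$ copies of $[0,1]^d$, with Lebesgue measure. The class $\mathcal G=\mathcal G(d,D,\alpha,\beta,M,L)$ consists of the pushforward measures $G_\#\nu$, where $G:\mathcal Z\to\mathbb R^D$, $\nu$ is a probability density on $\mathcal Z$, and on each cube
$$
\|G\|_{C^\beta}\le L,\qquad\|\nu\|_{C^\alpha}\le L.
$$
No other condition is imposed. Members of $\mathcal G$ may have atoms, and their supports may have boundaries, corners, self-intersections and parts of different dimensions. For $L\ge1$, let $\mathcal U\subset\mathcal G$ be the subclass in which $\nu$ is uniform on one cube.

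### 2.3 Adversarial loss

For $\gamma>0$ and a class $\mathcal S$ of distributions, define
$$
d_\gamma(\mu,\mu')=\sup_{\|f\|_{C^\gamma(\mathbb R^D)}\le1}|(\mu-\mu')f|,\qquad
R_n(\mathcal S,\gamma)=\inf_{\widehat\mu}\sup_{\mu^*\in\mathcal S}\mathbb E\,d_\gamma(\widehat\mu,\mu^*).
$$
On bounded sets, $d_1$ is equivalent to $W_1$.

For $j\ge0$, let $\mathcal F_j$ be the set of $D$ times continuously differentiable functions on $\mathbb R^D$ with $|\nabla^if|\le2^{ji}$ for $0\le i\le D$. The discrepancy at scale $2^{-j}$ is
$$
\|\xi\|_j=\sup_{f\in\mathcal F_j}|\xi f|.
$$

**Lemma 1 (Decomposition into scales).** *For every $\gamma>0$ and all probability measures $\mu,\mu'$,*
$$
d_\gamma(\mu,\mu')\le C\sum_{j\ge0}2^{-j\gamma}\|\mu-\mu'\|_j.
$$

### 2.4 Smooth distributions on submanifolds

Let $\alpha\le\beta-1$. The class $\mathcal P^*=\mathcal P^*(d,D,\alpha,\beta,L)$ consists of the distributions with the following properties.

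1. The support is a compact $d$-dimensional submanifold $\mathcal M\subset B(0,L)$ without boundary. The density $p$ with respect to its volume measure satisfies $p\ge1/L$.
2. For each $x\in\mathcal M$, with tangent space $T_x$, there is a map $\Psi_x(v)=x+v+\phi_x(v)$ from $T_x\cap B(0,1/L)$ into $\mathcal M$ whose image contains $\mathcal M\cap B(x,1/L)$. Here $\phi_x(v)\perp T_x$, $\phi_x(0)=0$ and $\nabla\phi_x(0)=0$.
3. $\|\phi_x\|_{C^\beta}\le L$ and $\|p\circ\Psi_x\|_{C^\alpha}\le L$.

This is the class of Tang and Yang (2023), written in the local graph form to which they reduce it in their appendix.

**Lemma 2 (Submanifolds as generative models).** *There are $M$ and $L'$ such that $\mathcal P^*\subset\mathcal G(d,D,\alpha,\beta,M,L')$. The generator of each $\mu\in\mathcal P^*$ can be chosen so that $G(\mathcal Z)=\operatorname{supp}\mu$.*

## 3 Minimax Rate of Convergence

Our first result gives the exact rate on submanifolds.

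**Theorem 1 (Exact minimax rate on submanifolds).** *Let $0<\alpha\le\beta-1$. There is $L_0=L_0(d,D,\alpha,\beta)$ such that, for $L\ge L_0$:*

1. *for every $\gamma>0$, $\ R_n(\mathcal P^*,\gamma)\ge c\,r_n(\gamma)$;*
2. *there is an estimator $\widehat\mu\in\mathcal P^*$, not depending on $\gamma$, such that for every $\gamma>0$,*
$$
\sup_{\mu^*\in\mathcal P^*}\mathbb E\,d_\gamma(\widehat\mu,\mu^*)\le C\,r_n(\gamma).
$$

Away from $\gamma=d/2$, the lower bound of Tang and Yang is therefore sharp up to constants. This includes the support term $n^{-\gamma\beta/d}$.

At $\gamma=d/2$, each of about $\log n$ scales contributes an error of order $n^{-1/2}$. When $d$ is odd, $\gamma$ is not an integer, and one discriminator can exploit all these scales fully. When $d$ is even, a discriminator has a bounded derivative of order $\gamma$, and the contributions add in squares.

**Remark 1.** The upper bound in Theorem 1 of Tang and Yang (2023), as stated in arXiv:2202.09030, equals $\sqrt{\log n/n}$ at $\gamma=d/2$. For odd $d$, our lower bound shows that it needs a further factor $\sqrt{\log n}$. The sum $\sum_{j\le J}2^{j(d/2-\gamma)}$ in the proof of their low-frequency lemma has order $\log n$ at this point. Their exponents of $n$ are unaffected.

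### 3.1 Minimax-optimal estimation via generative models

Let $\mathcal S$ be any subset of $\mathcal G$ known to contain $\mu^*$. The estimator is based on the following lemma.

**Lemma 3 (Separating discriminators).** *For $j\ge0$ and $0<\epsilon\le2$, there is a finite set $\mathcal T\subset\mathcal F_j$ with*
$$
\log|\mathcal T|\le C\big\{\epsilon^{-d/s}+(2^j/\epsilon)^{d/\beta}\big\}
$$
*such that $\|\mu-\mu'\|_j\le5\epsilon+\max_{f\in\mathcal T}|(\mu-\mu')f|$ for all $\mu,\mu'\in\mathcal G$.*

Define two lengths and the corresponding levels by
$$
h=n^{-\frac1{2s+d}},\qquad\tau=n^{-\frac\beta d},\qquad J_1=\lfloor\log_2(1/h)\rfloor,\qquad J_2=\lfloor\log_2(1/\tau)\rfloor.
$$
The accuracy we aim for at level $j$ is
$$
e_j=\begin{cases}2^{jd/2}n^{-1/2},&0\le j\le J_1,\\ h^s+(2^j\tau)^\kappa,&J_1<j\le J_2.\end{cases}\tag{2}
$$
The two terms in the second line solve $\epsilon^{-d/s}=n\epsilon^2$ and $(2^j/\epsilon)^{d/\beta}=n\epsilon^2$, respectively. Hence
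$$
e_j^{-d/s}+(2^j/e_j)^{d/\beta}\le2ne_j^2,\qquad J_1<j\le J_2.\tag{3}
$$

**Step 1: (Discriminator construction)** For $j\le J_1$, set $\mathcal T_j=\mathcal F_j$. For $J_1<j\le J_2$, let $\mathcal T_j$ be given by Lemma 3 with $\epsilon=e_j$. Define
$$
\Lambda(\mu)=\max_{0\le j\le J_2}\ \frac1{e_j}\sup_{f\in\mathcal T_j}|(\mu-\mu_n)f|\ +\ \mathbf 1_{\{d\text{ even}\}}\sqrt{\frac n{\log n}}\;d_{d/2}(\mu,\mu_n).
$$

**Step 2: (Support constraint)** Equip $\mathcal S$ with the separable metric given by $W_1$ plus the Hausdorff distance between supports, and fix a dense sequence in it. Let $\mathcal S_n$ consist of the members $\mu$ of this sequence with $\max_i\operatorname{dist}(X_i,\operatorname{supp}\mu)\le\tau$.

**Step 3: (Generative model estimation)** Let $\widehat\mu$ be the first member of $\mathcal S_n$ with $\Lambda(\widehat\mu)\le\inf_{\mathcal S_n}\Lambda+1$.

Almost surely, all members of the sequence close enough to $\mu^*$ lie in $\mathcal S_n$. Also, $\Lambda$ is continuous for $W_1$. So $\widehat\mu$ is almost surely well defined, is measurable, and satisfies
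$$
\Lambda(\widehat\mu)\le\Lambda(\mu^*)+1.\tag{4}
$$
The estimator in Theorem 1 is obtained with $\mathcal S=\mathcal P^*$. For general generators we have the following result.

**Theorem 2 (Minimax rate for arbitrary smooth generators).** *Let $\alpha>0$, $\beta>1$ and $M\ge1$.*

1. *For every $\mathcal S\subset\mathcal G$ and every $\gamma>0$, the estimator $\widehat\mu$ satisfies*
$$
\sup_{\mu^*\in\mathcal S}\mathbb E\,d_\gamma(\widehat\mu,\mu^*)\le\begin{cases}C\,r_n(\gamma)\log n&\text{in the transition case},\\ C\,r_n(\gamma)&\text{otherwise}.\end{cases}
$$
2. *If $L\ge L_0(d,D,\alpha,\beta)$, then $R_n(\mathcal G,\gamma)\ge c\,r_n(\gamma)$ for every $\gamma>0$. In the transition case with $d\ge2$,*
$$
R_n(\mathcal G,\kappa)\ge c\,r_n(\kappa)\,(\log n)^{\frac\beta{2\beta+d}}.
$$
*When $\alpha\ge\beta-1$, both lower bounds also hold for $\mathcal U$.*

**Remark 2.** Since $\kappa<1$, the Wasserstein loss is never in the transition case. The minimax $W_1$ risk over $\mathcal U$ has exact order $n^{-1/2}$ for $d=1$, $\sqrt{\log n/n}$ for $d=2$, and $n^{-\beta/(2\beta+d-2)}$ for $d\ge3$. For noiseless Hölder generators with $d\ge3$, the lower bound of Lee, Kwon and Chae (2022) is thus sharp up to constants.

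### 3.2 Data-driven adaptive distribution estimation

If $\gamma$ is fixed and the output may be any probability measure, no parameter of the class needs to be known.

**Corollary 1.** *For each $D$ and $\gamma>0$, there is an estimator, depending only on $D$, $\gamma$ and the data, that satisfies the bound of Theorem 2(1) on $\mathcal G(d,D,\alpha,\beta,M,L)$ for every choice of $(d,\alpha,\beta,M,L)$.*

## 4 Proof of Main Results

### 4.1 Proof of minimax lower bounds

We use a Bayesian form of Assouad's method. Let $(\mu_\omega)$ be a family in $\mathcal S$ indexed by a hypercube. Suppose that the $n$-fold products of any two neighbors are within total variation distance $1/2$. This holds, in particular, if their one-sample $\chi^2$ divergence is at most $(\log2)/n$.

Draw $\omega$ uniformly, draw the sample from $\mu_\omega$, and draw $\omega'$ independently from the posterior. Then
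$$
\mathbb P(\omega_i\ne\omega_i')\ge\tfrac14\ \text{ for all }i,\qquad R_n(\mathcal S,\gamma)\ge\tfrac12\,\mathbb E\,d_\gamma(\mu_\omega,\mu_{\omega'}).\tag{5}
$$
For the first bound, $\omega_i'$ is a randomized test between two mixtures at total variation distance at most $1/2$. For the second, apply the triangle inequality and note that $\omega$ and $\omega'$ have the same joint law with the sample.

Identify $[0,1]^d$ with $[0,1]^d\times\{0\}\subset\mathbb R^D$. For $\mathcal G$ and $\mathcal U$, start from the uniform law on this cube. For $\mathcal P^*$, start from the uniform law on a smooth closed convex hypersurface of $\mathbb R^{d+1}$ with a flat face containing $[-1,2]^d$. In both cases the density on the cube is a constant $c_0\le1$. In Sections 4.1.1–4.1.3 we modify only this part of the measure, and $a>0$ is a sufficiently small constant.

#### 4.1.1 Lower bound of $n^{-\gamma\beta/d}$

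We may assume $\gamma<1$. Otherwise $\gamma\beta\ge s+\gamma$, and this term is dominated by $n^{-(s+\gamma)/(2s+d)}$.

Fix a nonzero $b\in C_c^\infty((0,1)^d)$ and let $m=\lceil(2n)^{1/d}\rceil$. For signs $\omega_l$, put
$$
V_\omega(z)=am^{-\beta}\sum_{l\in\{0,\dots,m-1\}^d}\omega_l\,b(mz-l).
$$
Define $\mu_\omega$ by moving the mass on the cube through $z\mapsto(z,V_\omega(z),0)$. We have $\|V_\omega\|_{C^\beta}\le Ca$. The density on the new graph is $c_0(1+|\nabla V_\omega|^2)^{-1/2}$, which is bounded in $C^{\beta-1}$. So $\mu_\omega$ lies in $\mathcal U$ or $\mathcal P^*$, as appropriate.

Neighbors are within total variation distance $m^{-d}\le1/(2n)$, so (5) applies. The function $f(x)=\big(1\wedge|x_{d+1}-V_\omega(x_1,\dots,x_d)|\big)^\gamma$ has bounded $C^\gamma$ norm, and
$$
(\mu_{\omega'}-\mu_\omega)f=c_0\int|V_\omega-V_{\omega'}|^\gamma\gtrsim m^{-\gamma\beta-d}\,\#\{l:\omega_l\ne\omega_l'\}.
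$$
Taking expectations gives the bound.

#### 4.1.2 Lower bounds of $n^{-1/2}$, $n^{-(s+\gamma)/(2s+d)}$ and $n^{-1/2}\log n$

Let $\psi$ be the $d$-fold tensor product of a compactly supported Daubechies wavelet with more than $\beta\vee\gamma$ derivatives, and put $\psi_{jl}=2^{jd/2}\psi(2^j\cdot-l)$. We keep only the indices $l$ for which the support lies in $(0,1)^d$. There are order $2^{jd}$ of them for $j\ge j_0$, where $j_0$ is a constant. For $\mathcal J\subset\{j_0,\dots,J_1\}$ and signs $\omega_{jl}$, define
$$
p_\omega=1+\frac a{\sqrt n}\sum_{j\in\mathcal J}\sum_l\omega_{jl}\psi_{jl},\qquad
u_\omega=\sum_{j\in\mathcal J}2^{-j(\gamma+d/2)}\sum_l\omega_{jl}\psi_{jl}.
$$
Let $\mu_\omega$ have density $c_0p_\omega$ on the cube. Since
$$
\|p_\omega-1\|_{C^s}\le Can^{-1/2}\sum_{j\le J_1}2^{j(s+d/2)}\le Ca,
$$
these measures belong to $\mathcal P^*$, or to $\mathcal G$, when $s=\alpha$.

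When $s=\beta-1$, the measures supported on the cube also belong to $\mathcal U$. Indeed, $W(z)=\int_0^{z_1}(p_\omega(t,z_2,\dots,z_d)-1)\,dt$ has compact support in the open cube. The same geometric sum gives $\|W\|_{C^\beta}\le Ca$. Therefore $z\mapsto(z_1+W(z),z_2,\dots,z_d)$ is a diffeomorphism of the cube with Jacobian $p_\omega$. Its inverse has bounded $C^\beta$ norm and pushes the uniform law forward to $p_\omega$.

The $\chi^2$ divergence between neighbors is at most $Ca^2/n$. Orthonormality and (5) give
$$
\mathbb E\int u_\omega(p_\omega-p_{\omega'})\gtrsim n^{-1/2}\sum_{j\in\mathcal J}2^{j(d/2-\gamma)}.\tag{6}
$$
If $\mathcal J$ is a singleton, then $\|u_\omega\|_{C^\gamma}\le C$. For noninteger $\gamma$, this holds for every $\mathcal J$, by the wavelet characterization of Hölder spaces (Giné and Nickl, 2016, Section 4.3). In these cases we use $u_\omega(x_1,\dots,x_d)$ as a discriminator.

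The choices $\mathcal J=\{j_0\}$ and $\mathcal J=\{J_1\}$ give $n^{-1/2}$ and $n^{-(s+\gamma)/(2s+d)}$. If $\gamma=d/2$ and $d$ is odd, taking all levels gives $n^{-1/2}\log n$.

#### 4.1.3 Lower bound of $n^{-1/2}\sqrt{\log n}$

Let $\gamma=k=d/2$ be an integer, and take all levels in the preceding construction. We use the real interpolation identity $(W^{k,2},W^{k,\infty})_{1/2,4}=W^{k,4}$ on $\mathbb R^d$ (DeVore and Scherer, 1979). It implies that for every $u\in W^{k,4}$ and $\theta>0$,
$$
u=v+w,\qquad\|v\|_{W^{k,\infty}}\le\theta,\qquad\|w\|_{W^{k,2}}\le C\theta^{-1}\|u\|_{W^{k,4}}^2.\tag{7}
$$

At each point, a derivative of $u_\omega$ of order at most $k$ is a Rademacher sum of $O(J_1)$ bounded terms. Its fourth moment is $O(J_1^2)$, so $\mathbb E\|u_\omega\|_{W^{k,4}}^2\le CJ_1$.

Wavelet coefficients satisfy $\sum_{j,l}2^{2jk}\langle w,\psi_{jl}\rangle^2\le C\|w\|_{W^{k,2}}^2$. By Cauchy–Schwarz and $2k=d$,
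$$
\Big|\int w\,(p_\omega-p_{\omega'})\Big|\le C\sqrt{J_1/n}\;\|w\|_{W^{k,2}}.
$$
Apply (7) to $u_\omega$ with $\theta=A\sqrt{J_1}$, and use $v$ as a discriminator. Together with (6), this gives
$$
\frac{cJ_1}{\sqrt n}\le CA\sqrt{J_1}\;\mathbb E\,d_k(\mu_\omega,\mu_{\omega'})+\frac{CJ_1}{A\sqrt n}.
$$
For a large constant $A$ the last term is absorbed, and (5) gives the bound $\sqrt{J_1/n}$.

#### 4.1.4 Lower bound in the transition case

The last lower bound uses about $\log n$ sheets with the same image. Each is compressed by a different amount, and so hides perturbations at a different scale. The construction is in Appendix A.4.

**Lemma 4 (Hardest instances via overlapping sheets).** *If $d\ge2$ and $L\ge L_0$, then $R_n(\mathcal U,\kappa)\gtrsim(\log n/n)^{\beta/(2\beta+d)}$.*

This completes the proofs of Theorem 1(1) and Theorem 2(2).

### 4.2 Proof of minimax upper bounds

**Lemma 5 (Coarse scales).** *Uniformly over $\mu^*\in\mathcal G$ and $j\ge0$, $\ \mathbb E\|\mu_n-\mu^*\|_j\le C2^{jd/2}n^{-1/2}$. If $d$ is even, then also $\mathbb E\,d_{d/2}(\mu_n,\mu^*)\le C\sqrt{\log n/n}$.*

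#### 4.2.1 Arbitrary generators

Put $Y_j=\sup_{f\in\mathcal T_j}|(\mu_n-\mu^*)f|$. For $j\le J_1$, Lemma 5 gives $\mathbb EY_j\le Ce_j$. For $J_1<j\le J_2$, Lemma 3, (3) and the maximal inequality for bounded variables give
$$
\mathbb EY_j\le\sqrt{2\log(2|\mathcal T_j|)/n}\le Ce_j.
$$
Changing one observation changes $Y_j$ by at most $2/n$, so $\operatorname{Var}Y_j\le1/n$ by the Efron–Stein inequality. Consequently,
$$
\mathbb E\max_j\frac{Y_j}{e_j}\le C+\Big(\sum_{j\le J_2}\frac1{ne_j^2}\Big)^{1/2}\le C+\Big(\sum_{j\le J_1}2^{-jd}+J_2h^d\Big)^{1/2}\le C.
$$
With the second part of Lemma 5, this shows that $\mathbb E\Lambda(\mu^*)\le C$.

By (4) and Lemma 3, $\|\widehat\mu-\mu^*\|_j\le(2\Lambda(\mu^*)+6)e_j$. Thus
$$
\mathbb E\|\widehat\mu-\mu^*\|_j\le Ce_j,\qquad0\le j\le J_2.\tag{8}
$$
For even $d$, (4) also gives $d_{d/2}(\widehat\mu,\mu^*)\le(2\Lambda(\mu^*)+1)\sqrt{\log n/n}$. This settles the even critical case.

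For $j>J_2$ we use $\|\widehat\mu-\mu^*\|_j\le2$. Lemma 1 and (8) yield
$$
\mathbb E\,d_\gamma(\widehat\mu,\mu^*)\lesssim n^{-1/2}\sum_{j\le J_1}2^{j(d/2-\gamma)}+h^{s+\gamma}+\tau^\kappa\sum_{J_1<j\le J_2}2^{j(\kappa-\gamma)}+\tau^\gamma.\tag{9}
$$
The first term has order $h^{s+\gamma}$, $n^{-1/2}\log n$ or $n^{-1/2}$, according as $\gamma$ is below, equal to or above $d/2$. The second and fourth terms are at most $r_n(\gamma)$.

For the third term, direct calculation gives
$$
(\tau/h)^\kappa=h^sn^{-\delta},\qquad\delta=\frac{d(\beta-1-s)}{(2\beta+d)(2s+d)}\ge0.
$$
There are three cases.

- If $\gamma<\kappa$, the term is $O(\tau^\gamma)$.
- If $\gamma>\kappa$, it is $O(\tau^\kappa h^{\gamma-\kappa})=O(h^{s+\gamma})$.
- If $\gamma=\kappa$, it is $O(h^{s+\kappa}n^{-\delta}\log n)$. This is $O(h^{s+\kappa})$ unless $s=\beta-1$.

This proves Theorem 2(1). By Lemma 2, it also proves Theorem 1(2) outside the transition case.

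#### 4.2.2 The transition case on submanifolds

On submanifolds, the support constraint lets us bypass the levels between $J_1$ and $J_2$.

**Lemma 6 (Support estimation).** *If $\mathcal S=\mathcal P^*$ and $\widehat{\mathcal M}=\operatorname{supp}\widehat\mu$, then $\mathbb E\int\operatorname{dist}(x,\widehat{\mathcal M})^\kappa\,d\mu^*(x)\le C\tau^\kappa$.*

**Lemma 7 (Comparison on submanifolds).** *Let $\mu,\mu'\in\mathcal P^*$, $\mathcal M'=\operatorname{supp}\mu'$, $0<\gamma<1$ and $J\ge0$. Then*
$$
d_\gamma(\mu,\mu')\lesssim\int\operatorname{dist}(x,\mathcal M')^\gamma\,d\mu(x)+2^{-J(\alpha+\gamma)}+\sum_{j\le J}2^{-j\gamma}\|\mu-\mu'\|_j.
$$

Apply Lemma 7 with $\mu=\mu^*$, $\mu'=\widehat\mu$, $\gamma=\kappa$ and $J=J_1$. By Lemma 6, (8) and $\kappa<d/2$,
$$
\mathbb E\,d_\kappa(\widehat\mu,\mu^*)\lesssim\tau^\kappa+h^{\alpha+\kappa}\lesssim r_n(\kappa).
$$
This completes the proof of Theorem 1. ∎

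## 5 Discussion

The minimax rate on submanifolds is now known up to constants for every $\gamma>0$. Smoothness of the generator and of the latent density is enough to achieve it, except at the transition between support estimation and density estimation.

We have not determined the exact logarithm for general generators at that transition. The ratio $R_n(\mathcal G,\kappa)/r_n(\kappa)$ is $O(\log n)$. Our lower bound for it has order $(\log n)^{\beta/(2\beta+d)}$ when $d\ge2$, and is a constant when $d=1$. Our estimators are also not computationally efficient, and we have not tracked how the constants depend on $D$.

## References

- Aamari, E. and Levrard, C. (2019). Nonasymptotic rates for manifold, tangent space and curvature estimation. *Ann. Statist.* 47.
- Ajtai, M., Komlós, J. and Tusnády, G. (1984). On optimal matchings. *Combinatorica* 4.
- Ambrosio, L., Stra, F. and Trevisan, D. (2019). A PDE approach to a 2-dimensional matching problem. *Probab. Theory Related Fields* 173.
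- Baraud, Y. (2021). Tests and estimation strategies associated to some loss functions. *Probab. Theory Related Fields* 180.
- DeVore, R. and Scherer, K. (1979). Interpolation of linear operators on Sobolev spaces. *Ann. of Math.* 109.
- Divol, V. (2022). Measure estimation on manifolds: an optimal transport approach. *Probab. Theory Related Fields* 183.
- Giné, E. and Nickl, R. (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models*. Cambridge University Press.
- Kolmogorov, A. N. and Tikhomirov, V. M. (1961). ε-entropy and ε-capacity of sets in functional spaces. *Amer. Math. Soc. Transl.* 17.
- Lee, J., Kwon, H. K. and Chae, M. (2022). Rates of convergence for nonparametric estimation of singular distributions using generative adversarial networks. arXiv:2202.02890.
- Liang, T. (2021). How well generative adversarial networks learn distributions. *J. Mach. Learn. Res.* 22.
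- Liu, Y., Chang, X. and Hu, Q. (2026). Sharp critical rates for locally private distribution estimation. arXiv:2611.01289.
- Niles-Weed, J. and Berthet, Q. (2022). Minimax estimation of smooth densities in Wasserstein distance. *Ann. Statist.* 50.
- Park, S., Moon, K.-S. and Kim, H. (2026). Minimax rates for conditional generative learning under Wasserstein loss. arXiv:2610.35490.
- Schreuder, N. (2020). Bounding the expectation of the supremum of empirical processes indexed by Hölder classes. arXiv:2003.13530.
- Singh, S., Uppal, A., Li, B., Li, C.-L., Zaheer, M. and Póczos, B. (2018). Nonparametric density estimation with adversarial losses. arXiv:1805.08836.
- Stéphanovitch, A. (2024). Integral probability metrics on submanifolds: interpolation inequalities and optimal inference. arXiv:2406.01268.
- Stéphanovitch, A. (2025). Generative model for optimal density estimation on unknown manifold. arXiv:2506.19587.
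- Stéphanovitch, A., Aamari, E. and Levrard, C. (2024). Wasserstein generative adversarial networks are minimax optimal distribution estimators. *Ann. Statist.* 52. arXiv:2311.18613.
- Tang, R. and Yang, Y. (2023). Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. *Ann. Statist.* 51. arXiv:2202.09030.
- Weed, J. and Bach, F. (2019). Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. *Bernoulli* 25.
- Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13.

## Appendix A. Proofs of Remaining Results

We use the entropy bound of Kolmogorov and Tikhomirov (1961): a ball of $C^t([0,1]^d)$ has an $\epsilon$-net in the supremum norm with log-cardinality at most $C\epsilon^{-d/t}$.

### A.1 Proof of Lemma 1

On $\mathbb R^m$, fix a Schwartz function $\varphi$ whose Fourier transform equals one on $B(0,1)$ and vanishes outside $B(0,2)$. Let $S_j$ be convolution with $2^{jm}\varphi(2^j\cdot)$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$.

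For $j\ge1$, the kernel of $\Delta_j$ and all its derivatives annihilate polynomials. Subtracting the Taylor polynomial of $f$ therefore gives
$$
|\nabla^i\Delta_jf|\le C_i\,2^{j(i-\gamma)}\|f\|_{C^\gamma},\qquad i\ge0.\tag{10}
$$
For $j=0$ this bound is immediate. If $m=D$ and $\|f\|_{C^\gamma}\le1$, it follows that $\Delta_jf\in C2^{-j\gamma}\mathcal F_j$. The series $f=\sum_j\Delta_jf$ converges uniformly, and the lemma follows. ∎

### A.2 Proof of Lemma 2

Fix $\rho<1/(L\sqrt d)$. Choose smooth functions $\chi_1,\dots,\chi_M\ge0$ that sum to one on $B(0,L)$ and have supports of diameter at most $\rho/2$.

If the support of $\chi_m$ meets $\mathcal M$, choose $x$ in the intersection and identify $T_x$ with $\mathbb R^d$. Then $\chi_m\mu=(\Psi_x)_\#q$, where
$$
q=\big((\chi_mp)\circ\Psi_x\big)\sqrt{\det(\nabla\Psi_x^{\top}\nabla\Psi_x)}.
$$
This function is supported in $B(0,\rho)$, and $\|q\|_{C^\alpha}\le C$ because $\alpha\le\beta-1$. Rescale $[-\rho,\rho]^d$ to the unit cube, and use $\Psi_x$ and $q$ on the $m$th cube of $\mathcal Z$. On each unused cube, take $\nu=0$ and let $G$ be a constant in $\mathcal M$. ∎

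### A.3 Proof of Lemma 3

Functions in $\mathcal F_j$ are bounded by one and are $2^j$-Lipschitz. Hence, for probability densities $\nu,\nu'$,
$$
\|G_\#\nu-G'_\#\nu'\|_j\le\|\nu-\nu'\|_{L^1}+2^j\|G-G'\|_\infty.\tag{11}
$$
By the entropy bound, $\mathcal G$ has an $\epsilon$-net $\mathcal N\subset\mathcal G$ for $\|\cdot\|_j$ with $\log|\mathcal N|\le C\{\epsilon^{-d/s}+(2^j/\epsilon)^{d/\beta}\}$.

For each pair $\lambda,\lambda'\in\mathcal N$, choose $f\in\mathcal F_j$ with $|(\lambda-\lambda')f|\ge\|\lambda-\lambda'\|_j-\epsilon$. Let $\mathcal T$ be the set of these functions. If $\lambda,\lambda'$ are within $\epsilon$ of $\mu,\mu'$, then
$$
\|\mu-\mu'\|_j\le\|\lambda-\lambda'\|_j+2\epsilon\le|(\lambda-\lambda')f|+3\epsilon\le|(\mu-\mu')f|+5\epsilon.\qquad∎
$$

### A.4 Proof of Lemma 4

**The unperturbed generator.** Let $R\ge2$ be a constant chosen at the end. The constants below do not depend on $R$, although the required size of $n$ may. Put
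$$
A=n^{-\frac{\beta-1}{4d}},\qquad K=\Big\lfloor\frac{\log(1/A)}{2\beta\log R}\Big\rfloor.
$$
Divide $[0,1]^d$ into $K$ equal slabs along $z_1$. On the $k$th slab, set $t=3(Kz_1-k+1)-1\in[-1,2]$, and let $B_k$ be the part where $t\in[0,1]$. Fix $\chi\in C_c^\infty((-1,2))$ equal to one on $[0,1]$. On the $k$th slab, define
$$
G_0(z)=A\chi(t)\big(t,\ \cos2\pi(z_2+R^kt),\ \sin2\pi(z_2+R^kt),\ z_3,\dots,z_d,\ 0,\dots,0\big).
$$
This map is smooth, and $\|G_0\|_{C^\beta}\le CA(KR^K)^\beta\le CA^{1/2}K^\beta\to0$.

With $z_2$ read modulo one, $G_0$ maps each $B_k$ bijectively onto the same cylinder $\mathcal C$. It pushes Lebesgue measure on $B_k$ forward to $\lambda/(3K)$, where $\lambda$ is the uniform law on $\mathcal C$.

Put $w_k=AR^{-k}$. The inverse map from $\mathcal C$ to $B_k$ is $C/w_k$-Lipschitz. Let $\mathbf e$ be the first basis vector of $\mathbb R^D$, and let $v_k=(1/(3KR^k),-1,0,\dots,0)\in\mathbb R^d$. Whenever both arguments lie in $B_k$,
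$$
G_0(z+\eta v_k/w_k)=G_0(z)+\eta\,\mathbf e.\tag{12}
$$

**The perturbations.** Define
$$
h_k=(w_k^2K/n)^{\frac1{2\beta+d-2}},\qquad\sigma_k=w_kh_k,\qquad\epsilon_k=h_k^\beta/\sigma_k,\qquad r=(K/n)^{\frac\beta{2\beta+d}}.
$$
These satisfy
$$
\epsilon_k^2h_k^d=K/n,\qquad\sigma_k^\kappa\epsilon_k=r,\qquad\sigma_{k+1}\le\sigma_k/R.\tag{13}
$$
Since $w_k\ge A^2$, we have $\epsilon_k^{2\beta+d-2}=w_k^{-d}(K/n)^{\beta-1}\to0$ uniformly in $k$. Also, $Kh_k\to0$ uniformly in $k$.

Pack the interior of $B_k$ with order $h_k^{-d}/K$ disjoint cubes $Q=z_Q+h_k(0,1)^d$. With $b$ as in Section 4.1.1, put $b_Q(z)=b((z-z_Q)/h_k)$. For $\omega_Q\in\{0,1\}$ and a small constant $a>0$, let
$$
G_\omega=G_0+a\,\mathbf e\sum_k\sum_{Q\subset B_k}\omega_Qh_k^\beta b_Q.
$$
The bumps have disjoint supports, so $\|G_\omega\|_{C^\beta}\le C$. Let $\mu_\omega\in\mathcal U$ be the corresponding law.

If $\omega_Q=1$, then (12) shows that $G_\omega=G_0\circ T_Q$ on $Q$, where
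$$
T_Q(z)=z+a\epsilon_kh_kb_Q(z)v_k.
$$
This is a diffeomorphism of $Q$ with Jacobian $1+O(a\epsilon_k)$. It follows that $\mu_\omega\ge\lambda/6$ and
$$
\mu_\omega=\mu_0+\sum_Q\omega_Q\xi_Q.
$$
Here $\xi_Q$ is carried by $G_0(Q)$, a set of $\lambda$-measure $3Kh_k^d$, and $|d\xi_Q/d\lambda|\le Ca\epsilon_k/K$. The $\chi^2$ divergence between neighbors is thus at most $Ca^2\epsilon_k^2h_k^d/K=Ca^2/n$. We fix $a$ so that (5) applies.

**The discriminator.** For $Q\subset B_k$, define $g_Q$ on $\mathcal C$ by
$$
g_Q(G_0(z))=(\partial_2b)((z-z_Q)/h_k),\qquad z\in B_k.
$$
Taylor expansion gives, for large $n$,
$$
\xi_Qg_Q=a\epsilon_kh_k^d\Big\{\int b\,(v_k\cdot\nabla)\partial_2b+O(\epsilon_k)\Big\}\ge c\,\epsilon_kh_k^d,\tag{14}
$$
because the integral equals $\int(\partial_2b)^2+O(1/K)$.

The function $g_k=\sum_{Q\subset B_k}(2\omega_Q-1)g_Q$ is bounded by $C$ and is $C/\sigma_k$-Lipschitz. Extend it to $\mathbb R^D$ with the same bounds, and let $f=\sum_k\sigma_k^\kappa g_k$. Then $\|f\|_{C^\kappa}\le C$, since $\sum_k\sigma_k^\kappa(1\wedge y/\sigma_k)\le Cy^\kappa$ for all $y>0$.

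Write $\mu_\omega-\mu_{\omega'}=\sum_l\zeta_l$, where $\zeta_l=\sum_{Q\subset B_l}(\omega_Q-\omega_Q')\xi_Q$. Distinct cubes in one slab have disjoint images. So (5), (13) and (14) give
$$
\mathbb E[\sigma_k^\kappa\zeta_kg_k]\ge c\,r/K.
$$
The measure $\zeta_l$ has total variation at most $C\epsilon_l/K$. It also results from moving mass $O(1/K)$ by a distance $O(\sigma_l\epsilon_l)$. These two facts imply
$$
|\sigma_k^\kappa\zeta_lg_k|\le\frac{Cr}K\min\Big\{\Big(\frac{\sigma_k}{\sigma_l}\Big)^\kappa,\Big(\frac{\sigma_l}{\sigma_k}\Big)^{1-\kappa}\Big\}\le\frac{Cr}K\,R^{-|k-l|(\kappa\wedge(1-\kappa))}.
$$
For large $R$, the terms with $k\ne l$ sum to at most $cr/2$. Thus $\mathbb E(\mu_\omega-\mu_{\omega'})f\ge cr/2$. Since $K\asymp\log n$, the lemma follows from (5). ∎

### A.5 Proof of Lemma 5

Write $\mu^*=G_\#\nu$ and $X_i=G(Z_i)$, and let $\nu_n$ be the empirical measure of the $Z_i$. Fix an integer $k\ge1$ and $\sigma\in(0,1]$. Let $\mathcal B$ be the set of $k$ times continuously differentiable functions with $|\nabla^if|\le\sigma^{-i}$ for $i\le k$.

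Let $H$ be the Hilbert space obtained, by quotient and completion, from the seminorm
$$
\|f\|_H^2=\sum_{i=0}^k\sigma^{2i}\int_{\mathcal Z}|(\nabla^if)\circ G|^2\,dz.
$$
The set $\mathcal B$ is bounded in $H$, uniformly in $\sigma$.

Partition $\mathcal Z$ into cubes of side $1/N$, where $N=\lceil n/\sigma\rceil$. Let $Tf$ be the conditional expectation of $f\circ G$ under $\nu$, given this partition. For $f\in\mathcal B$ we have $|Tf-f\circ G|\le C/n$, $\nu$-almost everywhere. The operator $T:H\to L^2(\nu)$ has norm at most $\sqrt L$ and rank at most $MN^d$.

We now bound its singular values $t_1\ge t_2\ge\cdots$. Partition $\mathcal Z$ into cubes $Q$ of side $1/m$, and impose
$$
\int_Q(\partial^af)\circ G\,dz=0\qquad\text{for all }Q\text{ and all multi-indices with }|a|<k.
$$
These conditions define a closed subspace of $H$ of codimension at most $Cm^d$. On this subspace, Poincaré's inequality and the chain rule give
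$$
\|(\nabla^if)\circ G\|_{L^2(Q)}\le Cm^{-1}\|(\nabla^{i+1}f)\circ G\|_{L^2(Q)},\qquad i<k.
$$
Iterating, we find $\|Tf\|_{L^2(\nu)}\le C(m\sigma)^{-k}\|f\|_H$ on the subspace. The min–max principle yields
$$
t_l^2\le C\min\{1,(\sigma^dl)^{-2k/d}\}.
$$

Let $u_l$ be the orthonormal singular functions in $L^2(\nu)$. Then
$$
\mathbb E\sup_{\|f\|_H\le1}|(\nu_n-\nu)Tf|^2=\sum_lt_l^2\,\mathbb E|(\nu_n-\nu)u_l|^2\le\frac1n\sum_{l\le MN^d}t_l^2.
$$
For $k=D$ and $\sigma=2^{-j}$, the last sum is $O(2^{jd})$, which proves the first claim. For $k=d/2$ and $\sigma=1$, it is $O(\log n)$. Each function in the unit ball of $C^{d/2}$ is a uniform limit of mollifications in $C\mathcal B$, which proves the second claim. ∎

### A.6 Proof of Lemma 6

Let $\tau\le\epsilon\le2L$. By Lemma 2 and the entropy bound, the supports of members of $\mathcal P^*$ have a Hausdorff $\epsilon$-net $\mathcal A$ with $\log|\mathcal A|\le C\epsilon^{-d/\beta}$.

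Take $A\in\mathcal A$ within $\epsilon$ of $\widehat{\mathcal M}$. By Step 2, the set $E_A=\{x:\operatorname{dist}(x,A)>2\epsilon\}$ contains no observation. It does contain $\{x:\operatorname{dist}(x,\widehat{\mathcal M})>3\epsilon\}$.

A fixed set of mass greater than $t$ contains no observation with probability at most $e^{-nt}$. A union bound over $\mathcal A$, followed by integration in $t$, gives
$$
\mathbb E\,\mu^*\{x:\operatorname{dist}(x,\widehat{\mathcal M})>3\epsilon\}\le\frac{1+\log|\mathcal A|}n\le C(\tau/\epsilon)^{d/\beta}.
$$
For $\epsilon>2L$ the left side is zero. The expectation in the lemma is therefore at most
$$
(3\tau)^\kappa+C\int_\tau^\infty\epsilon^{\kappa-1}(\tau/\epsilon)^{d/\beta}\,d\epsilon.
$$
This is $O(\tau^\kappa)$, because $\kappa<d/\beta$. ∎

### A.7 Proof of Lemma 7

Let $\mathcal M=\operatorname{supp}\mu$ and $\bar\beta=\beta\wedge2$. Fix a sufficiently small constant $\rho$, and put $\eta=\rho^{\bar\beta}\le\rho/2$.

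Suppose first that the Hausdorff distance between $\mathcal M$ and $\mathcal M'$ exceeds $\eta$. Some ball of radius $\eta$, centered on one support, then misses the other. A bump function on this ball and the lower bound on the densities give $\|\mu-\mu'\|_0\ge c$. Since $d_\gamma\le2$, the claim follows. From now on, assume that the Hausdorff distance is at most $\eta$.

**Common coordinates.** Fix $x\in\mathcal M$, and choose $x'\in\mathcal M'$ with $|x-x'|\le\eta$. Let $\pi(y)$ be the orthogonal projection of $y-x$ onto $T_x$. Primes will denote objects attached to $\mathcal M'$.

Take $v\in T'_{x'}$ with $|v|=\rho$. The point $\Psi'_{x'}(v)$ is within $C\rho^{\bar\beta}$ of $x'+v$. It is also within $\eta$ of a point of $\mathcal M\cap B(x,3\rho)$, and that point is within $C\rho^{\bar\beta}$ of $x+T_x$. Hence $\operatorname{dist}(v,T_x)\le C\rho^{\bar\beta-1}|v|$.

On $B(0,4\rho)$, the derivative of $\pi\circ\Psi'_{x'}$ is therefore within $C\rho^{\bar\beta-1}$ of a fixed isometry. For small $\rho$, this map is injective and its image contains $B(0,2\rho)$. By the inverse function theorem, its inverse has bounded $C^\beta$ norm there.

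We obtain maps $\Psi=\Psi_x$ and $\Psi'$ from $T_x\cap B(0,2\rho)$ into $\mathcal M$ and $\mathcal M'$, with bounded $C^\beta$ norms. They satisfy $\pi\circ\Psi=\pi\circ\Psi'=\mathrm{id}$. Their images cover the parts of the two manifolds in $B(x,2\rho)$.

**Localization.** Use the partition of unity from Appendix A.2. It suffices to treat one member $\chi$ whose support meets $\mathcal M\cup\mathcal M'$. Choose $x\in\mathcal M$ so that this support lies within distance $\rho$ of $x$. As in Appendix A.2,
$$
\chi\mu=\Psi_\#q,\qquad\chi\mu'=\Psi'_\#q',
$$
where $q$ and $q'$ vanish for $|v|>\rho$ and are bounded in $C^\alpha(\mathbb R^d)$. For $\|f\|_{C^\gamma}\le1$,
$$
(\mu-\mu')(\chi f)=\int(f\circ\Psi-f\circ\Psi')\,q+\int(f\circ\Psi')(q-q').\tag{15}
$$

If $q(v)>0$, a nearest point of $\mathcal M'$ to $\Psi(v)$ lies in $B(x,2\rho)$, so it equals $\Psi'(v')$ for some $v'$. Projecting gives $|v-v'|\le\operatorname{dist}(\Psi(v),\mathcal M')$. Thus $|\Psi(v)-\Psi'(v)|\le C\operatorname{dist}(\Psi(v),\mathcal M')$. The first integral in (15) is therefore at most $C\int\operatorname{dist}(y,\mathcal M')^\gamma\,d\mu(y)$ in absolute value.

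For the second integral, multiply $f\circ\Psi'$ by a smooth cutoff equal to one for $|v|\le\rho$. This gives a compactly supported $u$ with $\|u\|_{C^\gamma(\mathbb R^d)}\le C$. Put $w=q-q'$, and expand $u=\sum_j\Delta_ju$ as in Appendix A.1. By (10), $\chi\cdot(\Delta_ju)\circ\pi\in C2^{-j\gamma}\mathcal F_j$, so
$$
\Big|\int(\Delta_ju)\,w\Big|=\big|(\mu-\mu')\big(\chi\cdot(\Delta_ju)\circ\pi\big)\big|\le C2^{-j\gamma}\|\mu-\mu'\|_j.
$$
We use this bound for $j\le J$.

For $j>J$, the functions $\Delta_ju$ and $S_{j-3}w$ have disjoint Fourier supports. Since $w$ has bounded support and bounded $C^\alpha$ norm, Taylor's formula gives $\|w-S_{j-3}w\|_{L^1}\le C2^{-j\alpha}$. Therefore
$$
\Big|\int(\Delta_ju)\,w\Big|\le\|\Delta_ju\|_\infty\|w-S_{j-3}w\|_{L^1}\le C2^{-j(\alpha+\gamma)}.
$$
Summing over $j$ and over the partition of unity proves the lemma. ∎

## Appendix B. Proof of Corollary 1

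The following lemma is a penalized version of the method of Yatracos (1985); see also Baraud (2021).

**Lemma 8 (Selection).** *Let $\|\xi\|=\sup_{f\in\mathcal F}|\xi f|$, where $\mathcal F$ consists of functions bounded by one. For any fixed sequence of probability measures $\lambda_1,\lambda_2,\dots$, there is a data-driven index $\widehat k$ such that*
$$
\mathbb E\|\lambda_{\widehat k}-\mu^*\|\le C\inf_k\Big\{\|\lambda_k-\mu^*\|+\sqrt{\log(2k)/n}\Big\}.
$$

*Proof.* Choose $f_{kl}=f_{lk}\in\mathcal F$ with $|(\lambda_k-\lambda_l)f_{kl}|\ge\|\lambda_k-\lambda_l\|-n^{-1/2}$. Set
$$
b_k=2\sqrt{\log(2k)/n},\qquad c_k=b_k+\sup_l\{|(\lambda_k-\mu_n)f_{kl}|-b_l\}.
$$
Since $c_k\ge b_k-b_1\to\infty$, the sequence $(c_k)$ has a minimizer $\widehat k$.

By Hoeffding's inequality and a union bound, the variable
$$
\zeta=\sup_{k,l}\big(|(\mu_n-\mu^*)f_{kl}|-b_k-b_l\big)_+
$$
has expectation $O(n^{-1/2})$. The definitions give
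$$
c_k\le\|\lambda_k-\mu^*\|+2b_k+\zeta,\qquad\|\lambda_k-\lambda_l\|\le c_k+c_l+n^{-1/2}.
$$
Hence $\|\lambda_{\widehat k}-\mu^*\|\le3\|\lambda_k-\mu^*\|+4b_k+2\zeta+n^{-1/2}$ for every $k$. ∎

**A universal list of candidates.** Let $g$ belong to a ball of $C^t([0,1]^d)$, and let $0<\epsilon\le1$. Take the least $J\ge0$ with $2^{-Jt}\le\epsilon$. Let $g_i$ be the piecewise Taylor approximation of $g$ on dyadic cubes of side $2^{-i}$, with $g_{-1}=0$.

In the rescaled monomial basis of each cube, the coefficients of $g_i-g_{i-1}$ are $O(2^{-it})$. For $i\le J$, round them to multiples of $2^{-\lceil Jt\rceil-(J-i)}$. The sum of the rounded polynomials approximates $g$ uniformly within $O(\epsilon)$. The resulting integers, together with $d$, the degree, $J$ and $\lceil Jt\rceil$, fit in a self-delimiting binary string of length
$$
O\Big(\sum_{i\le J}2^{id}(1+J-i)\Big)=O(\epsilon^{-d/t}).
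$$
Decoding requires neither $t$ nor the radius of the ball.

Encode $M$, the density $\nu$ and the coordinates of $G$ in this way. Replace the decoded density by its normalized positive part, which at most doubles its $L^1$ error. Invalid strings, including those with zero positive part, are decoded as a point mass. Listing all strings by length gives probability measures $\lambda_2,\lambda_3,\dots$ that depend only on $D$.

By (11), for every class $\mathcal G$, every $\mu^*\in\mathcal G$, every $j$ and every $\epsilon\le2$, some $k$ satisfies
$$
\|\lambda_k-\mu^*\|_j\le C\epsilon,\qquad\log k\le C\{\epsilon^{-d/s}+(2^j/\epsilon)^{d/\beta}\}.\tag{16}
$$

**The estimator.** Split the sample into three parts of nearly equal size. Let $\lambda_1$ be the empirical measure of the first part. For each $j\ge0$, apply Lemma 8 to the second part with $\mathcal F=\mathcal F_j$, and call the selected measure $\widehat\lambda_j$. Taking the $f_{kl}$ from a fixed countable subfamily, dense for locally uniform convergence, makes this selection measurable.

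For $j\le J_1$, use the candidate $\lambda_1$ and Lemma 5. For $J_1<j\le J_2$, use (16) with $\epsilon=e_j$, together with (3). In both cases $\mathbb E\|\widehat\lambda_j-\mu^*\|_j\le Ce_j$, where $e_j$, $J_1$ and $J_2$ are computed from the true parameters.

Let $\widetilde\mu$ minimize
$$
\Phi(\mu)=\sum_{j\ge0}2^{-j\gamma}\|\mu-\widehat\lambda_j\|_j
$$
to within $1/n$ over a countable weakly dense set of probability measures. The function $\Phi$ is weakly continuous, so Lemma 1 gives
$$
d_\gamma(\widetilde\mu,\mu^*)\le C\{2\Phi(\mu^*)+1/n\}.
$$
Its expectation is bounded by a constant times the right side of (9). This gives the required rate, except when $\gamma=d/2$ and $d$ is even. In that case $\lambda_1$ has the required rate, by Lemma 5.

Finally, apply Lemma 8 to the third part of the sample, with the loss $d_\gamma$, to select between $\widetilde\mu$ and $\lambda_1$. This costs a constant factor and an additive $O(n^{-1/2})$, and the corollary follows. ∎
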